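\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[A group action on the torus that does not bound]{An elementary proof that a group action on the torus does not bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mann and Nariman proved that the product action of two copies of Thompson's group on the torus extends to no smooth action on a compact orientable $3$-manifold. We give a short proof that uses no structure theory of $3$-manifolds, only one cup product and the fixed circles of an involution. It applies to $C^1$ actions, and shows that the bordism class of the action has infinite order.
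\end{abstract}
\maketitle

\section{Introduction}

Browder \cite{Browder} asked when a diffeomorphism of a closed manifold extends over some manifold that it bounds. The same question for a group of diffeomorphisms leads to the following notion, studied in \cite{MN1, MN2}.

\begin{defn}
Let $\Gamma$ be a discrete group. Orientation preserving smooth actions of $\Gamma$ on closed oriented $n$-manifolds $N_1$ and $N_2$ are \emph{bordant} if they are the restrictions of a smooth action on a compact oriented manifold with boundary $N_1 \sqcup -N_2$.
\end{defn}

Since bordisms can be glued smoothly \cite{Parkhe}, this is an equivalence relation. Its classes form an abelian group $\Delta(n,\Gamma)$ under disjoint union, whose zero element consists of the actions that bound.

A single diffeomorphism isotopic to the identity extends over every bounding manifold. For a group of such diffeomorphisms, an obstruction must therefore come from the relations in the group. Ghys \cite{Ghys} found obstructions of this kind for extending from a sphere to a ball. Mann and Nariman \cite{MN1} treated $3$-manifolds with torus boundary, at first with an action that depends on the $3$-manifold. They then found one action of a finitely generated group that extends over none of them \cite{MN2}. The purpose of this note is to give an elementary proof of that result.

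\subsection*{Results}
Write $S^1=\bR/\bZ$. Thompson's group $G$, often denoted $T$, consists of the orientation preserving piecewise linear homeomorphisms of $S^1$ that preserve the set of dyadic points, have finitely many breakpoints, all dyadic, and have slopes that are powers of $2$. It is finitely generated, infinite and simple \cite[\S 5]{CFP}. Ghys and Sergiescu \cite{GS} showed that it is topologically conjugate to a subgroup $G'$ of $\Diff_0(S^1)$. Let $\Gamma=G'\times G'$, and let $\rho$ be the product action of $\Gamma$ on $T^2=S^1\times S^1$.

\begin{thm}\label{main}
Let $M$ be a compact oriented $3$-manifold whose oriented boundary consists of $k\geq 1$ copies of $T^2$. The action of $\Gamma$ on $\partial M$ given by $\rho$ on each copy does not extend to an action on $M$ by $C^1$ diffeomorphisms. In particular, $\rho$ represents a nontrivial element of $\Delta(2,\Gamma)$, and this element has infinite order.
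\end{thm}

The case $k=1$ is the main theorem of \cite{MN2}, in its $C^1$ form (Theorem 1.2 and Corollary 2.9 there; we use the arXiv numbering). The original proof first shows that $M$ must be a solid torus. That step uses geometrization, the work of Meeks and Scott on finite group actions, and the equivariant sphere theorem. The solid torus is then excluded by a construction with commutators adapted to the slope of its meridian. A second, cohomological, argument in \cite{MN2} replaces the first step when $M$ is irreducible.

The proof given here never identifies $M$. A cup product shows that some involution has a fixed circle. Its centralizer contains a product of two nearly simple groups, and there is room on a circle for only one of them to act. The other fixes the circle pointwise and so acts linearly on a normal plane, which is impossible. The only substantial fact about $G$ that we use is its simplicity.

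Several ingredients have been used before. Exploiting simplicity and the self-coverings of the circle goes back to Herman \cite{Herman}. Mann \cite[\S 5]{Mann} determined the normal subgroups of a group of lifted diffeomorphisms and let this group act on the fixed set of a deck transformation; Lemma \ref{normal}(1) is her argument, transferred to $G$. The last step, that a rotation of the plane of order at least $3$ has abelian centralizer, is due to Ghys \cite{Ghys} and also ends the solid torus argument in \cite{MN1, MN2}. The homological obstruction to extending a free action freely is classical; see \cite{Samperton} for an account. What we add is to use this obstruction to find a fixed circle in an arbitrary $M$, and then to play the two factors of $\Gamma$ against each other on that circle.

Corollary 2.9 of \cite{MN2} also contains a statement about actions by homeomorphisms. We include a short proof of it as well.

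\begin{thm}\label{C0}
Let $M$ be a compact, connected, orientable $3$-manifold with $\partial M= T^2$. If $\rho$ extends to an action on $M$ by homeomorphisms, then $M$ is a solid torus.
\end{thm}

Like the original, this proof depends on Perelman's work. It plays no part in Theorem \ref{main}. The criteria for more general groups in \cite[Theorems 1.3 and 1.4]{MN2} are neither used nor reproved here.

\section{Fixed circles of involutions}

Only the topological conjugacy class of the boundary action will matter. We therefore identify $\Gamma$ with $G\times G$, and use continuous coordinates on the boundary tori in which it acts piecewise linearly.

For $n$ a power of $2$, let $r_n\in G$ be the rotation $x\mapsto x+1/n$, and let $Z_n$ be its centralizer in $G$. A homeomorphism commuting with $r_n$ descends along the covering $x\mapsto nx$. Descending and lifting along this covering preserve slopes and dyadic points, so there is an exact sequence
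\begin{equation}\label{ext}
1\to \langle r_n\rangle \to Z_n\to G\to 1.
\end{equation}
(This is well known; see \cite{GV}.) Put $Z=Z_2$. Since $r_4^2=r_2$, we have $r_4\in Z_4\subset Z$.

Let $M$ be as in Theorem \ref{main}, and suppose throughout this section that the action extends to a $C^1$ action on $M$. Each boundary torus is invariant, hence so is each component of $M$ that has boundary. Passing to one such component, we may assume that $M$ is connected. The action preserves the orientation of $M$ because it preserves that of $\partial M$. The contradiction will come from the following statement.

\begin{prop}\label{circle}
One of the groups $Z\times 1$ and $1\times Z$ fixes pointwise a $C^1$ embedded circle in the interior of $M$.
\end{prop}

We need three lemmas. The first is algebraic.

\begin{lem}\label{normal}
\leavevmode
\begin{enumerate}
\item Every proper normal subgroup of $Z$ is contained in $\langle r_2\rangle$. In particular, every action of $Z$ on a finite set is trivial.
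\item If a normal subgroup $K$ of $Z\times Z$ contains an element $(x,y)$ with $x\notin\langle r_2\rangle$, then $K$ contains $Z\times 1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A normal subgroup not contained in $\langle r_2\rangle$ maps onto the simple group $G=Z/\langle r_2\rangle$, so it has index at most $2$. It then contains the square $r_4^2=r_2$, so it is all of $Z$. The second assertion follows because $Z$ is infinite.

(2) Since $G$ has trivial center, there is $z\in Z$ with $[x,z]\notin\langle r_2\rangle$. The normal subgroup $K\cap(Z\times 1)$ of $Z\times 1$ contains $[(x,y),(z,1)]=([x,z],1)$. Now apply (1).
\end{proof}

Let $E=\langle r_2\rangle\times\langle r_2\rangle$. This is a central subgroup of $Z\times Z$, and its three involutions have no fixed points on $\partial M$. The next lemma is the standard local description of their fixed sets.

\begin{lem}\label{linear}
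The fixed set in $M$ of an involution $\tau\in E$ is a finite, possibly empty, disjoint union of $C^1$ circles in the interior. If $p$ lies on such a circle $C$, then $D_p\tau$ acts as $-1$ on the plane $T_pM/T_pC$.
\end{lem}

\begin{proof}
Work in a chart centered at a fixed point $p$, and let $L=D_p\tau$. The map $\psi(x)=\frac12(x+L\tau(x))$ has derivative the identity at $p$ and satisfies $\psi\circ\tau=L\circ\psi$. Thus $\tau$ is $C^1$ conjugate to $L$ near $p$. The set of fixed points at which $L$ is the identity is therefore open. It is also closed and misses $\partial M$, so it is empty. Since $L^2=1$ and $\det L=1$, it follows that $L$ has eigenvalues $1,-1,-1$ at every fixed point. Both claims follow, as $M$ is compact.
\end{proof}

\begin{lem}\label{fixed}
Some involution in $E$ has a fixed point in $M$.
\end{lem}

\begin{proof}
Choose a power of two $n>k$, and let $A=\langle r_n\rangle\times\langle r_n\rangle\cong(\bZ/n)^2$. (For $k=1$ one can take $A=E$.) Every nontrivial element of $A$ has a power that is an involution in $E$, so it suffices to show that $A$ does not act freely on $M$.

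If it does, then $Q=M/A$ is a compact oriented $3$-manifold. The covering $M\to Q$ gives a homomorphism $\pi_1(Q)\to A$, whose two coordinates are classes $u,v\in H^1(Q;\bZ/n)$. Each of the $k$ boundary components of $Q$ is a copy of $(\bR/\frac1n\bZ)^2$, on which $u$ and $v$ restrict to the basis dual to the two coordinate circles. These copies are all oriented alike, so
\[
\langle u\cup v,[\partial Q]\rangle=\pm k\neq 0 \quad\text{in } \bZ/n.
\]
This is impossible, since $[\partial Q]$ vanishes in $H_2(Q;\bZ)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{circle}]
By Lemmas \ref{linear} and \ref{fixed}, some involution $\tau\in E$ has as its fixed set a nonempty finite union of circles. The group $Z\times Z$ commutes with $\tau$, so it permutes the finite set of these circles equipped with an orientation. By Lemma \ref{normal}(1) it does so trivially. Choose one of the circles, $C$, and let $K$ be the kernel of the orientation preserving action of $Z\times Z$ on $C$.

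A finite group acting on a circle and preserving its orientation acts through a cyclic quotient, since it acts by rotations of an averaged metric. Apply this to $B=\langle r_4\rangle\times\langle r_4\rangle$. The group $B/(B\cap K)$ is cyclic and $B/E\cong(\bZ/2)^2$ is not, so $K$ contains an element outside $E$. If its first coordinate is not in $\langle r_2\rangle$, then $K\supset Z\times 1$ by Lemma \ref{normal}(2). Otherwise its second coordinate is not in $\langle r_2\rangle$, and $K\supset 1\times Z$ by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{circle}, one of the two copies of $Z$ fixes a circle $C$ pointwise. Choose $p\in C$ and let $V=T_pM/T_pC$. Taking derivatives at $p$ gives a homomorphism
\[
\delta\colon Z\to\GL(V).
\]
The circle $C$ is a component of the fixed set of the element $r_2$ of this copy, so $\delta(r_2)=-1$ by Lemma \ref{linear}. Hence $\delta$ is injective, by Lemma \ref{normal}(1). Moreover $\delta(r_4)^2=-1$, so $\delta(r_4)$ is a complex structure on the plane $V$. Since $Z_4$ commutes with $r_4$, it acts complex linearly, and $\delta$ embeds it in the abelian group $\bC^*$. But $Z_4$ maps onto the nonabelian group $G$ by \eqref{ext}, a contradiction.
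\end{proof}

\section{On extensions by homeomorphisms}

In this section $M$ is as in Theorem \ref{C0}. Let $\pi=\pi_1(M,x_0)$, where $x_0=(0,0)\in\partial M$, and let $P\subset\pi$ be the image of $\pi_1(\partial M,x_0)$. We use two consequences of Perelman's work, for which see \cite{AFW}. A closed simply connected $3$-manifold is a sphere, and the fundamental group of a compact $3$-manifold is residually finite (Hempel \cite{Hempel}, given geometrization).

The action enters only through the next proposition. The idea of studying conjugation by boundary loops comes from the cohomological arguments of \cite{MN1, MN2}.

\begin{prop}\label{central}
If $\rho$ extends to an action on $M$ by homeomorphisms, then $P$ is central in $\pi$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{C0}]
We recall a standard consequence of Poincar\'e duality. If $\Sigma$ is a union of $j$ boundary tori of an orientable $3$-manifold $N$, compact or not, then the kernel of $H_1(\Sigma;\bQ)\to H_1(N;\bQ)$ is isotropic for the intersection form. In particular $b_1(N)\geq j$. If $N$ is compact and $\Sigma=\partial N$, the kernel has dimension exactly $j$.

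Let $N$ be the cover of $M$ with fundamental group $P$. Since $P$ is normal and contains the image of $\pi_1(\partial M)$, the boundary of $N$ consists of $[\pi:P]$ tori. Since $P$ is a quotient of $\bZ^2$, we have $b_1(N)\leq 2$, and therefore $[\pi:P]\leq 2$. Thus $\pi$ has a central subgroup with cyclic quotient, so it is abelian and equals $H_1(M;\bZ)$.

The duality statement, applied to $M$, now shows that $\pi_1(\partial M)\to\pi$ is not injective. By the loop theorem, an essential simple closed curve on $\partial M$ bounds a properly embedded disc. A regular neighborhood of the union of this disc and $\partial M$ is a solid torus with a ball removed, so $M\cong(D^2\times S^1)\# Y$ for some closed $3$-manifold $Y$. As $\pi=\bZ*\pi_1(Y)$ is abelian, $Y$ is simply connected, and hence a sphere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{central}]
By symmetry, it suffices to show that the class $z\in\pi$ of the loop $S^1\times\{0\}$ is central. We first show that conjugation by $z$ has a $d$-th root in $\Aut(\pi)$ for every $d\geq 2$.

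Cut $[0,1]$ into $d$ consecutive intervals of lengths $2^{-1},2^{-2},\dots,2^{-(d-1)},2^{-(d-1)}$. Let $f\in G$ send each interval affinely onto the next, in cyclic order. Then $f^d=1$. Let $h$ be the homeomorphism by which $(f,1)$ acts on $M$, and let $\gamma$ be the path $[0,\frac12]\times\{0\}$, which runs from $x_0$ to $h(x_0)$. Define $\theta\in\Aut(\pi)$ by
\[
\theta[\alpha]=[\gamma\cdot h(\alpha)\cdot\gamma^{-1}].
\]
The concatenation $\gamma\cdot h(\gamma)\cdots h^{d-1}(\gamma)$ represents $z$, and $h^d$ is the identity. So $\theta^d$ is conjugation by $z$.

We finish as in Baumslag \cite{Baumslag}. Let $H$ be a characteristic subgroup of finite index in $\pi$, and take $d=2\,|\Aut(\pi/H)|$. Then $\theta^d$ induces the identity on $\pi/H$, so $z$ is central modulo $H$. Since $\pi$ is finitely generated and residually finite, these subgroups $H$ have trivial intersection. Hence $z$ is central.
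\end{proof}

\subsection*{Discussion: the hypotheses}
Differentiability is needed in Theorem \ref{main}, because coning off the first factor extends $\rho$ to an action on $D^2\times S^1$ by homeomorphisms.

Orientability is needed in both theorems. To see this, recall the familiar action of $\Diff_0(S^1)$ on the M\"obius band. Let $X$ be the quotient of the strip $\{x\leq y\leq x+1\}\subset\bR^2$ by the glide reflection $\sigma(x,y)=(y,x+1)$. A lift to $\bR$ of an element of $\Diff_0(S^1)$ acts diagonally on the strip and commutes with $\sigma$, and two lifts differ by a power of $\sigma^2$. This gives a smooth action on $X$ that restricts to the standard one on $\partial X=S^1$. Thus $\rho$ extends smoothly to the nonorientable manifold $X\times S^1$. The same example shows that the standing orientability assumption of \cite{MN2} cannot be removed from Theorem 1.3 of that paper by passing to the orientation cover, as an aside in the arXiv version suggests.

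\begin{thebibliography}{AFW15}

\bibitem[AFW15]{AFW}
M.~Aschenbrenner, S.~Friedl and H.~Wilton, \emph{$3$-manifold groups}, EMS Series of Lectures in Mathematics, European Mathematical Society, Z\"urich, 2015.

\bibitem[Bau63]{Baumslag}
G.~Baumslag, \emph{Automorphism groups of residually finite groups}, J. London Math. Soc. \textbf{38} (1963), 117--118.

\bibitem[Bro68]{Browder}
W.~Browder, \emph{Surgery and the theory of differentiable transformation groups}, Proc. Conf. on Transformation Groups (New Orleans, 1967), Springer, New York, 1968, 1--46.

\bibitem[CFP96]{CFP}
J.~W. Cannon, W.~J. Floyd and W.~R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. (2) \textbf{42} (1996), 215--256.

\bibitem[GV14]{GV}
R.~Geoghegan and M.~Varisco, \emph{On Thompson's group $T$ and algebraic $K$-theory}, arXiv:1401.0357.

\bibitem[Ghy91]{Ghys}
\'E.~Ghys, \emph{Prolongements des diff\'eomorphismes de la sph\`ere}, Enseign. Math. (2) \textbf{37} (1991), 45--59.

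\bibitem[GS87]{GS}
\'E.~Ghys and V.~Sergiescu, \emph{Sur un groupe remarquable de diff\'eomorphismes du cercle}, Comment. Math. Helv. \textbf{62} (1987), 185--239.

\bibitem[Hem87]{Hempel}
J.~Hempel, \emph{Residual finiteness for $3$-manifolds}, Combinatorial group theory and topology, Ann. of Math. Stud. 111, Princeton Univ. Press, 1987, 379--396.

\bibitem[Her]{Herman}
M.~R. Herman, \emph{An application of the simplicity of $\Diff^k_+(T^1)$}, note available from the Coll\`ege de France.

\bibitem[Man13]{Mann}
K.~Mann, \emph{Diffeomorphism groups of balls and spheres}, New York J. Math. \textbf{19} (2013), 583--596.

\bibitem[MN20]{MN1}
K.~Mann and S.~Nariman, \emph{Dynamical and cohomological obstructions to extending group actions}, Math. Ann. \textbf{377} (2020), 1313--1338; arXiv:1905.11637.

\bibitem[MN22]{MN2}
K.~Mann and S.~Nariman, \emph{On the bordism group for group actions on the torus}, Ann. Inst. Fourier \textbf{72} (2022), 989--1009; arXiv:2007.06546.

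\bibitem[Par12]{Parkhe}
K.~Parkhe, \emph{Smooth gluing of group actions and applications}, arXiv:1210.2325.

\bibitem[Sam21]{Samperton}
E.~G. Samperton, \emph{Free actions on surfaces that do not extend to arbitrary actions on $3$-manifolds}, arXiv:2107.06982.

\end{thebibliography}
\end{document}
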